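\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\eps}{\varepsilon}

\title[Non-existence of $p$-irregular forms]{Non-existence of $p$-irregular modular forms: classical, Hilbert and Bianchi towers}
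\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A newform is $p$-irregular if its Hecke polynomial at a good prime $p$ has a repeated root. Conjecturally this never happens in weight $\geq 2$. Coleman and Edixhoven proved this in weight $2$, and deduced it in general from Tate's conjecture. We prove it unconditionally, in every even weight and at every good prime, on $\Gamma_0(N)$ for all $N$ dividing $4\cdot 3^n$, $2\cdot 5^n$ or $7^n$. We prove the analogue, at all split primes, for Hilbert forms over $\Q(\sqrt5)$ of $5$-power level and Bianchi forms over $\Q(\sqrt{-3})$ of $3$-power level.

The general conjecture remains open. In arbitrary level and weight, for odd $p$ and forms whose adjoint Hecke field has odd degree, we show that it follows from independence of $\ell$ for cycle classes, with no appeal to Tate's conjecture or to semisimplicity.
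\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_nq^n$ be a cuspidal newform of weight $k\geq2$, level $N$ and nebentypus $\eps$, and let $p\nmid N$ be a prime. Write
\begin{equation}\label{eq:hecke}
X^2-a_pX+\eps(p)p^{k-1}=(X-\alpha_p)(X-\beta_p).
\end{equation}
We call $f$ \emph{$p$-regular} if $\alpha_p\neq\beta_p$, and \emph{$p$-irregular} otherwise. By Deligne both roots have absolute value $p^{(k-1)/2}$, so $p$-regularity says exactly that the Ramanujan bound is strict:
\[
|a_p|<2p^{(k-1)/2}.
\]
It is also the condition for $U_p$ to be diagonalisable on the span of $f(z)$ and $f(pz)$, and it is a standing hypothesis in much of the Iwasawa theory of $f$.

It is conjectured that $f$ is always $p$-regular. Coleman and Edixhoven \cite{CE98} proved this for $k=2$. For $k>2$ they derived it from semisimplicity of the crystalline Frobenius, which is a consequence of Tate's conjecture. Ulmer \cite{Ulm96} obtained the case $k=3$ from the Birch--Swinnerton-Dyer conjecture over function fields. Unconditionally, Gouv\^ea \cite{Gou01} treated level $1$, and Saha \cite{Sah18} treated almost all members of a Hida family. Betina and Williams \cite{BW21} constructed families of $p$-adic $L$-functions through hypothetical irregular forms, and raised the question of excluding such forms without Tate's conjecture. In this paper we do so for infinitely many levels.

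\subsection{Regularity in towers}
We consider the three pairs
\begin{equation}\label{eq:pairs}
(\ell,M)\in\{(3,4),\ (5,2),\ (7,1)\}.
\end{equation}

\begin{thmintro}\label{thm:A}
Let $(\ell,M)$ be as in \eqref{eq:pairs} and let $n\geq0$. Let $f$ be a newform of even weight $k\geq2$ and level $N\mid M\ell^n$, whose nebentypus has $\ell$-power conductor. Let $p\nmid N$ be any prime. Then:
\begin{enumerate}
\item $f$ is $p$-regular;
\item if $p\neq\ell$, then $\alpha_p/\beta_p$ is not a root of unity of odd order;
\item if $p\equiv1\pmod\ell$, then $\alpha_p/\beta_p$ is not a root of unity.
\end{enumerate}
\end{thmintro}

In particular, Frobenius at $p$ is semisimple on the crystalline realisation of the motive of $f$, and on its $\lambda$-adic realisations for all $\lambda\nmid p$. We also deduce semisimplicity of $U_p$, and reducedness of Hecke algebras, in cases where \cite{CE98} required Tate's conjecture (Corollary \ref{cor:Up}).

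\subsection{Hilbert and Bianchi forms}
Over larger fields irregular forms exist: base-change a form with $a_p=0$ to a quadratic field in which $p$ is inert. One therefore restricts to split primes.

\begin{thmintro}\label{thm:B}
Let $(K,\ell)$ be $(\Q(\sqrt5),5)$ or $(\Q(\sqrt{-3}),3)$. Let $\pi$ be a cohomological cuspidal automorphic representation of $\PGL_2(\A_K)$ which is unramified at all finite places not above $\ell$. Let $p$ split in $K$ and let $\pp\mid p$. Then the two Satake parameters of $\pi_\pp$ are distinct. More precisely, their ratio is not a root of unity of odd order, and is not a root of unity at all if $p\equiv1\pmod\ell$.
\end{thmintro}

Here $\pi$ need not be a base-change, and its conductor above $\ell$ is arbitrary. In the Hilbert case the two even weights need not be equal. The proof uses no motive attached to $\pi$, and in the Bianchi case none is known in general.

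\subsection{Arbitrary level and independence of $\ell$}
For general levels we have a conditional result. Consider the following conjectural statement.

\smallskip
\noindent\textbf{(Ind$_p$)} \emph{For any finite set of algebraic cycles on a smooth projective variety over $\F_p$, the span of their classes has the same dimension in crystalline cohomology as in $\ell$-adic cohomology, for every $\ell\ne p$.}
\smallskip

This holds if numerical and homological equivalence agree. It asserts neither the existence of any cycle nor any semisimplicity. Let $E$ be the Hecke field of $f$, and let
\[
F=\Q\big(a_r^2/\eps(r): r\nmid N\text{ prime}\big)\subset E
\]
be its \emph{adjoint Hecke field}.

\begin{thmintro}\label{thm:C}
Let $f$ be a newform of any weight $k\geq2$, level $N$ and nebentypus, with $[F:\Q]$ odd. Let $p\nmid 2N$.
\begin{enumerate}
\item If $f$ is $p$-irregular, then $\rho_{f,\lambda}(\Frob_p)$ is a scalar for some finite place $\lambda\nmid p$ of $E$.
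\item If \emph{(Ind$_p$)} holds, then $f$ is $p$-regular.
\end{enumerate}
\end{thmintro}

\subsection{Methods and their limits}
In even weight and trivial character, an irregular form has $a_p=\pm2p^{(k-1)/2}$. This number is irrational, so \emph{both} signs occur among the conjugates of $f$. We show that the two signs cannot both be compatible with Eisenstein congruences modulo an odd prime $\ell$.

The idea of opposing this irrationality to a congruence is due to Gouv\^ea, who used Hatada's congruences \cite{Hat79} in level $1$. Our version needs only a congruence modulo the maximal ideal of $\overline{\Z}_\ell$. Such congruences persist under arbitrary change of the weight and of the level at $\ell$, which is why we obtain whole towers.

The argument is short, and it does not prove the general conjecture. It needs irrationality, so it does not settle odd weight. It also needs all the residual representations to be reducible, which fails for general tame level. Theorem \ref{thm:C} rests on a different obstruction, namely the reciprocity law for the quaternion algebra that Momose and Ribet attach to $f$.

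\subsection*{Structure of the paper}
In \S\ref{sec:criterion} we prove a criterion for regularity over any number field, and in \S\ref{sec:towers} we verify it in the classical, Hilbert and Bianchi towers. Theorems \ref{thm:A} and \ref{thm:B}, and the applications to Hecke algebras, are deduced in \S\ref{sec:regularity}. Theorem \ref{thm:C} is proved in \S\ref{sec:parity}.

\section{Eisenstein congruences and repeated roots}\label{sec:criterion}

\subsection{Basic notation}
Let $K$ be a number field and $\pi$ a cuspidal automorphic representation of $\PGL_2(\A_K)$. Let $\pp$ be a prime of norm $q$ at which $\pi$ is unramified. Write $t_\pp$ for the eigenvalue on the spherical vector of the double coset operator $T_\pp$ of $\mathrm{diag}(\varpi_\pp,1)$, and set
\[
P_\pp(X)=X^2-t_\pp X+q=(X-\alpha)(X-\beta).
\]
Then $\alpha/\beta$ is the ratio of the Satake parameters of $\pi_\pp$. If $K=\Q$ and $\pi$ comes from a newform $f$ of weight $k$ and trivial character, then $t_p=p^{1-k/2}a_p$ and $\alpha/\beta=(\alpha_p/\beta_p)^{\pm1}$.

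Throughout \S\S\ref{sec:criterion}--\ref{sec:regularity}, $\ell$ is an odd prime, $\m$ is the maximal ideal of $\overline{\Z}_\ell$, and $\omega$ is the mod $\ell$ cyclotomic character.

\begin{definition}
We say $\pi$ is \emph{totally Eisenstein at $\ell$} if the following holds. For every isomorphism $\iota:\C\to\overline{\Q}_\ell$ and every unramified $\pp\nmid\ell$, we have $\iota(t_\pp)\in\overline{\Z}_\ell$ and
\begin{equation}\label{eq:eis}
\iota P_\pp(X)\equiv(X-q^a)(X-q^{1-a})\pmod\m
\end{equation}
for some $a\in\Z$, which may depend on $\iota$ and $\pp$.
\end{definition}

\subsection{A criterion for regularity}

\begin{proposition}\label{prop:criterion}
Suppose $\pi$ is totally Eisenstein at $\ell$. Let $\pp\nmid\ell$ be an unramified prime for $\pi$ whose norm $q$ is not a square. Then $\alpha/\beta$ is not a root of unity of odd order. If $q\equiv1\pmod\ell$, it is not a root of unity.
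\end{proposition}

\begin{proof}
Suppose $\alpha^m=\beta^m$ with $m\geq1$ odd, and call this number $\gamma$. Then $\gamma^2=(\alpha\beta)^m=q^m$, which is not a square in $\Q$. Hence there is an automorphism $\sigma$ of $\C$ with $\sigma(\gamma)=-\gamma$.

Let $C\subset\F_\ell^\times$ be the subgroup generated by $q$, and fix $\iota$. By \eqref{eq:eis}, the reductions of $\iota(\alpha)$ and $\iota(\beta)$ are $q^a$ and $q^{1-a}$ in some order. Thus
\[
\iota(\gamma)\equiv q^{am}\equiv q^{(1-a)m}\pmod\m.
\]
So the reduction of $\iota(\gamma)$ lies in $C$. Moreover $q^{(2a-1)m}=1$ in $\F_\ell$, and $(2a-1)m$ is odd, so $C$ has odd order.

Now apply \eqref{eq:eis} to $\iota\circ\sigma$. This shows that the reduction of $\iota\sigma(\gamma)=-\iota(\gamma)$ also lies in $C$. Therefore $-1\in C$. As $\ell$ is odd, $-1$ has order $2$, which is a contradiction.

Finally, suppose $q\equiv1\pmod\ell$. Then $\iota(\alpha/\beta)\equiv1\pmod\m$ by \eqref{eq:eis}. A root of unity congruent to $1$ modulo $\m$ has $\ell$-power order. That order is odd, so it is excluded by the first part.
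\end{proof}

\section{Totally Eisenstein towers}\label{sec:towers}

\subsection{Classical forms}
We use the strong form of Serre's conjecture \cite{Ser87,KW09}, in the following shape. Let $\bar\rho:G_\Q\to\GL_2(\overline{\F}_\ell)$ be continuous, odd and irreducible, with prime-to-$\ell$ conductor $N(\bar\rho)$. Then some twist $\bar\rho\otimes\omega^i$ arises from an eigenform in $S_{k'}(\Gamma_1(N(\bar\rho)))$ with $2\leq k'\leq\ell+1$.

The next proposition is of a well-known type; for $M=1$ see \cite[Lem.~1.7]{Che08}.

\begin{proposition}\label{prop:classical}
Let $(\ell,M)$ be as in \eqref{eq:pairs}, and let $f$ be a newform of weight $k\geq2$, trivial character and level dividing $M\ell^n$. For every $\iota$, the semisimplified reduction of $\rho_{f,\iota}$ is a sum of two powers of $\omega$. The representation $\pi$ attached to $f$ is totally Eisenstein at $\ell$.
\end{proposition}

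\begin{proof}
Let $\bar\rho$ be the semisimplified reduction, twisted by $\omega^{1-k/2}$. It has determinant $\omega$. For $p\neq\ell$ not dividing the level, $\bar\rho(\Frob_p)$ has characteristic polynomial $\iota P_p\bmod\m$. The prime-to-$\ell$ conductor of $\rho_{f,\iota}$ divides $M$ by Carayol \cite{Car86}, and conductors do not increase under reduction. Thus $N(\bar\rho)\mid M$.

The first non-zero cusp forms on $\Gamma_1(4)$, $\Gamma_1(2)$ and $\SL_2(\Z)$ have weights $5$, $8$ and $12$ respectively. In each case of \eqref{eq:pairs} we therefore have $S_{k'}(\Gamma_1(M))=0$ for all $k'\leq\ell+1$. Hence $\bar\rho$ is reducible, say $\bar\rho=\chi_1\oplus\chi_2$.

Since $\chi_1\chi_2=\omega$, the two characters have the same prime-to-$\ell$ conductor $c$, and $c^2=N(\bar\rho)$ divides $4$. No primitive Dirichlet character has conductor exactly divisible by $2$, so $c=1$. A character $(\Z/\ell^r\Z)^\times\to\overline{\F}_\ell^\times$ factors through $\F_\ell^\times$. Thus $\chi_1=\omega^a$ and $\chi_2=\omega^{1-a}$ for some $a$, which gives \eqref{eq:eis}.
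\end{proof}

\subsection{Hilbert forms}
Let $K=\Q(\sqrt5)$ and $\fl=(\sqrt5)$. Let $B$ be the quaternion algebra over $K$ ramified exactly at the two real places. We recall from \cite[Ch.~V]{Vig80} that $B$ has a maximal order $R$, the icosian ring, of class number one. Its group $R^1$ of elements of reduced norm $1$ is the binary icosahedral group, of order $120$.

Let $G=B^\times/K^\times$, viewed as an algebraic group over $K$. Identify $R_v$ with $M_2(\cO_v)$ at every finite place $v$, and put
\[
U^\fl=\prod_{v\neq\fl}\PGL_2(\cO_v),\qquad U_1=\ker\big(\PGL_2(\cO_\fl)\to\PGL_2(\F_5)\big).
\]
Note that $U_1$ is a pro-$5$ group. It acts on the compact space
\[
Y=G(K)\backslash G(\A_{K,f})/U^\fl.
\]

\begin{lemma}\label{lem:icosian}
For every prime $\pp\neq\fl$ of norm $q$, the operator $T_\pp$ acts as the scalar $1+q$ on functions $Y/U_1\to\overline{\F}_5$.
\end{lemma}

\begin{proof}
The kernel of the reduction map $R^1\to\SL_2(\F_5)$ is a normal $5$-subgroup of the binary icosahedral group, so it is trivial. Comparing orders, this map is an isomorphism.

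As $R$ has class number one, every point of $Y$ is represented by an element of $\PGL_2(\cO_\fl)$. Thus $Y/U_1$ is a quotient of $\mathrm{PSL}_2(\F_5)\backslash\PGL_2(\F_5)$, and has at most two elements.

Let $\chi$ be the quadratic Hecke character of $K(\zeta_5)/K$. Then $\chi\circ\Nrd$ is a non-trivial character of $G(\A_{K,f})$. It is trivial:
\begin{itemize}
\item on $G(K)$, since reduced norms from $B^\times$ are totally positive;
\item on $U^\fl$, since $\chi$ is unramified at finite places other than $\fl$;
\item and on $U_1$, since this group is pro-$5$.
\end{itemize}
Hence $1$ and $\chi\circ\Nrd$ form a basis of the functions on $Y/U_1$. Their $T_\pp$-eigenvalues are $1+q$ and $\chi(\pp)(1+q)$. Now $q\equiv\pm1\pmod5$, and $\chi(\pp)=-1$ exactly when $q\equiv-1\pmod 5$. So the two eigenvalues always agree modulo $5$.
\end{proof}

\begin{proposition}\label{prop:hilbert}
Let $\pi$ be as in Theorem \ref{thm:B}, with $K=\Q(\sqrt5)$. Then $\pi$ is totally Eisenstein at $5$.
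\end{proposition}

\begin{proof}
Both archimedean components of $\pi$ are discrete series, so $\pi$ transfers to $G$ by Jacquet--Langlands. We obtain an algebraic representation $W$ of $\mathrm{Res}_{K/\Q}G$ over $\C$ and a non-zero function
\[
\Phi:G(\A_{K,f})/U^\fl\longrightarrow W,
\]
right invariant under an open subgroup of $G(K_\fl)$. It satisfies $\Phi(\gamma g)=\gamma\Phi(g)$ for $\gamma\in G(K)$, and $T_\pp\Phi=t_\pp\Phi$ for all $\pp\neq\fl$.

Fix $\iota:\C\to\overline{\Q}_5$. As $K\otimes\Q_5=K_\fl$, this makes $W$ a continuous representation of $G(K_\fl)$ over $\overline{\Q}_5$. For a suitable linear form $w^*$ on $W$, the formula
\[
\phi(g)=w^*\big(g_\fl^{-1}\Phi(g)\big)
\]
defines a non-zero continuous function on $Y$, with values in a finite extension of $\Q_5$. For $\pp\neq\fl$ it satisfies $T_\pp\phi=\iota(t_\pp)\phi$.

Scale $\phi$ to have supremum norm $1$. Since $T_\pp$ does not increase this norm, $\iota(t_\pp)$ is integral. The reduction of $\phi$ is a non-zero locally constant function $Y\to\overline{\F}_5$, with eigenvalues $\iota(t_\pp)\bmod\m$.

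The locally constant functions with these eigenvalues thus form a non-zero smooth representation of the pro-$5$ group $U_1$ in characteristic $5$. Any such representation has a non-zero fixed vector. By Lemma \ref{lem:icosian} we get $\iota(t_\pp)\equiv1+q\pmod\m$, which is \eqref{eq:eis} with $a=0$.
\end{proof}

\subsection{Bianchi forms}
Let $K=\Q(\sqrt{-3})$ and $\fl=(\sqrt{-3})$. We use two results.
\begin{itemize}
\item By \cite{HLTT16,Sch15}, for $\pi$ as in Theorem \ref{thm:B} and any $\iota$ there is a continuous representation $\rho_{\pi,\iota}:G_K\to\GL_2(\overline{\Q}_3)$. It is unramified at each $\pp\neq\fl$, with Frobenius characteristic polynomial $\iota P_\pp$.
\item By \c{S}eng\"un \cite{Sen09}, there is no continuous irreducible representation $G_K\to\GL_2(\overline{\F}_3)$ unramified outside $\fl$.
\end{itemize}

\begin{proposition}\label{prop:bianchi}
Let $\pi$ be as in Theorem \ref{thm:B}, with $K=\Q(\sqrt{-3})$. Then $\pi$ is totally Eisenstein at $3$.
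\end{proposition}

\begin{proof}
By the above, the semisimplified reduction of $\rho_{\pi,\iota}$ is a sum of two characters unramified outside $\fl$. They have order prime to $3$, so they factor through the ray class group modulo $\fl$. This group is trivial, because $K$ has class number one and $-1$ generates $(\cO_K/\fl)^\times$. Hence $\iota P_\pp\equiv(X-1)^2\pmod\m$. As $q\equiv1\pmod3$ for all $\pp\neq\fl$, this is \eqref{eq:eis}.
\end{proof}

\section{Regularity and Hecke algebras}\label{sec:regularity}

\subsection{Primes away from $\ell$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The prime $\pp$ does not divide $\ell$, and its norm $p$ is not a square. The theorem now follows from Propositions \ref{prop:criterion}, \ref{prop:hilbert} and \ref{prop:bianchi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $p\neq\ell$]
As $k$ is even, $\eps$ is an even character of a cyclic group $(\Z/\ell^r\Z)^\times$. Hence $\eps=\eta^2$ for a character $\eta$ of the same group. The newform attached to $f\otimes\eta^{-1}$ has trivial character, and its level divides $M\ell^{n'}$ for some $n'$. Twisting does not change $\alpha_p/\beta_p$, so all three statements follow from Propositions \ref{prop:criterion} and \ref{prop:classical}.
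\end{proof}

\subsection{The prime $\ell$}
We need one local result. Let $V$ be a two-dimensional crystalline representation of $G_{\Q_p}$ with Hodge--Tate weights $0,k-1$, whose crystalline Frobenius on $V^\vee$ has characteristic polynomial $X^2-aX+p^{k-1}$. Suppose that
\[
v_p(a)>\left\lfloor\frac{k-2}{p-1}\right\rfloor.
\]
Then Berger--Li--Zhu \cite{BLZ04} show that the semisimplified reduction of $V$ is the same as for $a=0$. In particular, it is irreducible if $p+1\nmid k-1$.

\begin{proof}[Proof of Theorem \ref{thm:A} for $p=\ell$]
Only (1) is at issue. Since $\ell\nmid N$, we have $N\mid M$, and $\eps$ is trivial. If $\ell$ is $5$ or $7$, then $N\mid4$, and we apply the case already proved to the pair $(3,4)$.

Let $p=\ell=3$, and suppose $f$ is irregular. Then
\[
v_3(\iota(a_3))=\frac{k-1}{2}>\left\lfloor\frac{k-2}{2}\right\rfloor.
\]
By \cite{Sch90}, the restriction of $\rho_{f,\iota}$ to $G_{\Q_3}$ is a representation $V$ as above, with $a=\iota(a_3)$. As $k-1$ is odd, it is not divisible by $4$, so the reduction of $V$ is irreducible. This contradicts Proposition \ref{prop:classical}.
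\end{proof}

\subsection{Semisimplicity of $U_p$}
We now follow \cite[\S4]{CE98}, using Theorem \ref{thm:A} in place of Tate's conjecture.

\begin{corollary}\label{cor:Up}
Let $k\geq2$.
\begin{enumerate}
\item Suppose $N$ divides $4\cdot3^n$, $2\cdot5^n$ or $7^n$. For every prime $p\nmid N$ and $e\in\{1,2\}$, the operator $U_p$ is diagonalisable on $S_k(\Gamma_0(Np^e))$.
\item Let $p\neq p'$ lie in $\{2,3,5,7\}$, and let $N\mid(pp')^2$. Then the full Hecke algebra of $S_k(\Gamma_0(N))$ is reduced.
\end{enumerate}
\end{corollary}

\begin{proof}
The spaces vanish for odd $k$, so assume $k$ is even. For (1), decompose the space according to newforms $g$ of level $N'p^j$, with $N'\mid N$ and $j\leq e$. On the summand attached to $g$, the operator $U_p$ is killed by
\[
X^{e-1}\big(X^2-a_p(g)X+p^{k-1}\big),\qquad X^{e-1}\big(X-a_p(g)\big),\qquad\text{or}\qquad X,
\]
according as $j=0$, $1$ or $2$. The first polynomial is separable by Theorem \ref{thm:A}. The second is separable because $a_p(g)=\pm p^{k/2-1}\neq0$ when $j=1$.

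For (2), each of $4$, $9$, $25$ and $49$ is among the levels in (1). So $U_r$ is diagonalisable for each prime $r\mid N$. The operators $T_r$ for $r\nmid N$ are self-adjoint. The Hecke algebra is therefore generated by commuting diagonalisable operators, and is reduced.
\end{proof}

\section{Irregular forms and independence of $\ell$}\label{sec:parity}

We now let $f$ have arbitrary weight $k\geq2$, level $N$ and nebentypus, and fix $p\nmid2N$. From here on $\ell$ may be any prime, including $2$.

Forms with CM are $p$-regular. Indeed, if $p$ is inert in the CM field then $\alpha_p=-\beta_p$, and if $p$ splits then the roots have valuations $0$ and $k-1$. We may therefore assume that $f$ does not have CM.

\subsection{The quaternion algebra of $f$}
The field $F$ is totally real, and the inner twists of $f$ determine a quaternion algebra $D$ over $F$, which may be split. We use the following properties of $D$.
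\begin{itemize}
\item[(D1)] Let $\lambda$ be a finite place of $E$ above the place $v$ of $F$. There is an isomorphism $D_v\otimes_{F_v}E_\lambda\cong M_2(E_\lambda)$ under which $\rho_{f,\lambda}$ maps an open subgroup of $G_\Q$ into $D_v^\times$ \cite{Mom81,Rib85}.
\item[(D2)] The algebra $D$ is split at every real place if $k$ is even, and ramified at every real place if $k$ is odd \cite{Mom81,BG03}.
\item[(D3)] Suppose $a_p\neq0$, and let $v\mid p$ be a place of $F$, with valuation normalised by $v(p)=1$. Then $D_v$ is split if and only if the integer $[F_v:\Q_p]\cdot v(a_p^2/\eps(p))$ is even \cite{GGQ05}.
\end{itemize}

\begin{proposition}\label{prop:parity}
Suppose $f$ is $p$-irregular. Then the number of finite places $v\nmid p$ of $F$ at which $D$ ramifies is congruent to $[F:\Q]$ modulo $2$.
\end{proposition}

\begin{proof}
Put $d=[F:\Q]$. Irregularity gives $a_p^2/\eps(p)=4p^{k-1}$, which has valuation $k-1$ at every $v\mid p$. By (D3), the number of ramified places above $p$ is congruent to
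\[
\sum_{v\mid p}(k-1)[F_v:\Q_p]=(k-1)d\pmod2.
\]
By (D2), the number of ramified real places is congruent to $kd$. Together these contribute $(2k-1)d\equiv d\pmod2$. The result follows, since the total number of ramified places is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
By Proposition \ref{prop:parity}, there is a finite place $v\nmid p$ such that $D_v$ is a division algebra. Let $\lambda\mid v$. As $f$ is irregular, $\alpha_p=a_p/2$ lies in $E$, and $\rho_{f,\lambda}(\Frob_p)=\alpha_pu$ with $u$ unipotent.

By (D1), we have $\alpha_p^mu^m\in D_v^\times$ for some $m\geq1$. Its reduced trace $2\alpha_p^m$ lies in $F_v$, so $u^m\in D_v$. Then $u^m-1$ is a nilpotent element of a division algebra, so $u^m=1$. A unipotent matrix of finite order in characteristic zero is trivial, so $u=1$.
\end{proof}

\subsection{Comparison with the crystalline Frobenius}
We recall the properties of Scholl's motive \cite{Sch90}; see also \cite[\S3]{CE98}. There is a smooth projective variety $W$ over $\F_p$, the reduction of a Kuga--Sato variety, and an algebraic correspondence $\Pi$ on $W$ with rational coefficients. For each prime $\ell$, it acts as a projector onto a summand $M_\ell$ of the cohomology of $W$. Here we take $\ell$-adic cohomology for $\ell\neq p$, and crystalline cohomology for $\ell=p$.

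Each $M_\ell$ is free of rank two over $E\otimes\Q_\ell$, where $E$ acts through algebraic correspondences independent of $\ell$. Frobenius acts with characteristic polynomial \eqref{eq:hecke}. Write $M_\ell=\bigoplus_{\lambda\mid\ell}M_\lambda$. For $\lambda\nmid p$, the summand $M_\lambda$ is dual to $\rho_{f,\lambda}$. For $\lambda\mid p$, it is a weakly admissible filtered $\varphi$-module with filtration jumps $0$ and $k-1$.

The following is the argument of \cite[Thm.~3.1]{CE98}, applied to one summand at a time.

\begin{lemma}\label{lem:nonscalar}
For every $\lambda\mid p$, Frobenius is not a scalar on $M_\lambda$.
\end{lemma}

\begin{proof}
Such a scalar would have valuation $(k-1)/2$, and would preserve the line $\mathrm{Fil}^{k-1}M_\lambda$. This line would then have Hodge slope $k-1$ and Newton slope $(k-1)/2$. As $k\geq2$, this contradicts weak admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
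Suppose $f$ is $p$-irregular, and let $e_1,\dots,e_r$ be a $\Q$-basis of $E$. Since $\alpha_p\in E$, we obtain algebraic cycles with rational coefficients
\[
Z_i=e_i\circ(\Frob-\alpha_p)\circ\Pi,\qquad 1\leq i\leq r,
\]
on $W\times W$. View their classes as endomorphisms of the cohomology of $W$. For each prime $\ell$, they span
\[
(E\otimes\Q_\ell)\cdot(\Frob-\alpha_p)\subset\mathrm{End}(M_\ell).
\]
This space has dimension $\sum_\lambda[E_\lambda:\Q_\ell]$, where the sum runs over those $\lambda\mid\ell$ for which Frobenius is not a scalar on $M_\lambda$.

For $\ell=p$ the dimension is $[E:\Q]$, by Lemma \ref{lem:nonscalar}. For the prime $\ell\neq p$ below the place given by part (1), it is strictly smaller. This contradicts (Ind$_p$).
\end{proof}

\begin{remark}
The hypothesis on $[F:\Q]$ was used only to find a finite place $v\nmid p$ at which $D$ ramifies. Theorem \ref{thm:C} therefore also holds in even degree whenever such a place exists.
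\end{remark}

\end{document}
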